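\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{cnstr}[nul]{Construction}
\newtheorem{ntn}[nul]{Notation}
\newtheorem{rec}[nul]{Recollection}
\newtheorem{qst}[nul]{Question}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{lem}[nul]{Lemma}

\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\bu}{\mathrm{bu}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\wt}{\widetilde}

\title{The Ando criterion and the $C_p$-transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

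\begin{abstract}
Let $E$ be an even Landweber exact $\Einf$-ring of height at most $2$. Senger proved that each complex orientation of $E$ satisfying the Ando criterion comes from a unique homotopy class of $\Einf$-maps $\MU \to E$. We give a short proof, in which a computation in $K(n)_*\CP^\infty$ replaces the Hopkins--Lawson tower and the Morava $K$-theory of extraspecial groups.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complex orientation $u \in \wt{E}^2(\CP^\infty)$ of an $\Einf$-ring $E$ provides multiplicative Thom classes for complex vector bundles, and hence a map of homotopy ring spectra $\MU \to E$. Asking for an $\Einf$-map means asking that these Thom classes be multiplicative in a fully coherent way. In particular they must respect power operations, a condition first studied by Ando \cite{Ando}.

At low heights, this first condition is the only one. Results of this kind at height $1$ are due to Walker \cite{Walker}, M\"ollers \cite{Mollers} and Hopkins--Lawson \cite{HL}. At height $2$, Balderrama \cite{Bald} proved an existence theorem for Lubin--Tate theories. Senger \cite{Senger} then proved existence and uniqueness for all even Landweber exact $\Einf$-rings of height $\leq 2$, and applied this to the level $n$ elliptic genus. This note gives a simpler proof of his theorem. We do not revisit the application.

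\subsection{The Ando criterion}

Let $u$ be a complex orientation of an $\Einf$-ring $E$, and write $t_u(V)$ for the resulting Thom class of a virtual complex vector bundle $V$.

\begin{ntn}
For a prime $p$, put $X = \BC_p \times \CP^\infty$, and let $q \colon \mathrm{EC}_p \times \CP^\infty \to X$ be the universal cover. Let $\gamma$ be the tautological line bundle on $\CP^\infty$, and let $\chi$ and $\rho$ be the bundles on $\BC_p$ given by a faithful character and by the regular representation. Let $\tau \colon \Sigma^\infty_+ \BC_p \to \Ss$ be the transfer. We use the same symbols for pullbacks to $X$. Thus $\tau = q_!(1)$ generates the transfer ideal.
\end{ntn}

View $t_u(\gamma)$ as an $E$-module map $E \otimes \Th(\gamma) \to E \otimes S^2$. Form its $C_p$-extended power over $E$, restrict to the diagonal, and compose with $t_u(\rho)$. The result is the value
\[ \Psi_u(t_u(\gamma)) \in \wt{E}^{2p}(\Th(\rho \otimes \gamma)) \]
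of the total power operation \cite[\S 7]{HL}.

\begin{dfn}
The orientation $u$ satisfies the \emph{Ando criterion} if, for every prime $p$,
\[ \Psi_u(t_u(\gamma)) \equiv t_u(\rho \otimes \gamma) \pmod{\tau}. \]
\end{dfn}

\subsection{Results}

Call a spectrum \emph{even} if its odd homotopy groups vanish. A Landweber exact ring spectrum $E$ has \emph{height $\leq 2$} if, at every prime $p$, the class $v_2$ is invertible in the (possibly zero) ring $\pi_*E/(p,v_1)$.

\begin{thm}[{Senger \cite[Theorem 1.4]{Senger}}] \label{thm:main}
If $E$ is an even Landweber exact $\Einf$-ring of height $\leq 2$, then every complex orientation of $E$ satisfying the Ando criterion underlies an $\Einf$-ring map $\MU \to E$, and this $\Einf$-map is unique up to homotopy.
\end{thm}

Senger proves existence by climbing the Hopkins--Lawson tower \cite{HL}. Using work of Arone--Lesh \cite{AL}, he reduces the vanishing of the obstruction at stage $p^2$ to the evenness of the Morava $K$-theory of certain extraspecial and related $p$-groups. That evenness rests on computations of Schuster--Yagita \cite{SY} and Yagita \cite{Yagita}.

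We use no tower and no finite group other than $C_p$. Let $D$ be the fiber of $\Sigma^\infty \CP^\infty \to \bu$. The entire obstruction to lifting $u$ is one map $D \to \gl_1 E$. The decomposition of $\rho$ into characters gives a map $\Sigma^\infty_+ X \to D$, and the Ando criterion makes the obstruction vanish on $X$. Our main observation, Lemma \ref{lem:split}, is that both maps in
\[ \Sigma^\infty_+ X \longrightarrow D \longrightarrow \Sigma^\infty \CP^\infty \]
split $K(n)$-locally: the first has a section and the second has a retraction. Existence and uniqueness then follow from one exact sequence. The proof of the splitting uses two classical facts, namely Snaith's theorem and the existence of a $K(n)$-local section of $\tau$.

\begin{rmk}
Studying orientations through chromatic localizations of $\gl_1 E$ is the method of Ando--Hopkins--Rezk \cite{AHR}. Senger uses it for uniqueness, and the general results in Recollections \ref{rec:orient} and \ref{rec:units} are inputs to his proof as well. The map $\Sigma^\infty \CP^\infty \to \bu$ is the first stage of the filtration in \cite{HL}, where the Ando criterion also arises by comparing two Thom classes, as it does in Lemma \ref{lem:ando}. That this map splits $K(1)$-locally is well known; it follows from Segal's splitting \cite{Segal} and the Bousfield--Kuhn functor. The idea that the Ando criterion should kill every $K(n)$-local obstruction was suggested by Rezk's formula for the logarithm \cite{Rezk}, although we do not use that formula.
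\end{rmk}

\subsection{Further questions}

Lemmas \ref{lem:ando} and \ref{lem:split} have no height restriction. Whenever $\pi_*E$ is torsion-free, they show that the Ando criterion kills the obstruction in $L_{K(n)}\gl_1 E$ for all $n \geq 1$. The height matters only when we pass from these localizations back to $\gl_1 E$.

\begin{qst}
Can this passage be made for even Landweber exact $\Einf$-rings of any finite height?
\end{qst}

\section{Existence of $\Einf$-orientations}

We define the obstruction, state two lemmas about it, and deduce the existence half of Theorem \ref{thm:main}. The lemmas are proved in \S\ref{sec:ando} and \S\ref{sec:split}. For a spectrum $M$ and a space $Y$ we write $M^0(Y) = [\Sigma^\infty_+ Y, M]$, so that $(\gl_1 E)^0(Y) = E^0(Y)^\times$.

\subsection{The obstruction}

\begin{ntn}
Let $A = \Sigma^\infty_+ \CP^\infty$, a ring spectrum under the tensor product of line bundles. A line bundle $L$ on $Y$ defines a class $[L] \in A^0(Y)$, and $[L][L'] = [L \otimes L']$. We identify $P = \Sigma^\infty \CP^\infty$ with the fiber of the augmentation $A \to \Ss$, and write $\beta \colon S^2 \to P$ for its bottom cell. Let $\bu = \tau_{\geq 2}\KU$, and define $D$ by the fiber sequence
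\[ D \xrightarrow{\ i\ } P \xrightarrow{\ \lambda\ } \bu, \qquad \lambda([L]-1) = L-1. \]
\end{ntn}

The map $\lambda$ is an isomorphism on $\pi_2$, and $\pi_3\bu = 0$. It is also a rational equivalence, since $\mathrm{ch}(\gamma - 1) = e^x-1$ is nonzero in each positive even degree. So the homotopy groups of $D$ are torsion and lie in degrees $\geq 3$.

\begin{rec}[{\cite{ABGHR}}] \label{rec:orient}
For an $\Einf$-ring $E$, the symmetric monoidal functor $V \mapsto E \otimes S^V$ induces a map $j \colon \bu \to \Sigma \gl_1 E$. The space of $\Einf$-maps $\MU \to E$ is the space of nullhomotopies of $j$.

By adjunction, a nullhomotopy of $j\lambda$ is a Thom class for $\gamma - 1$ normalized at the basepoint. Homotopy classes of such nullhomotopies are exactly complex orientations: both form torsors under $[P, \gl_1E] = 1 + \wt{E}^0(\CP^\infty)$. Restriction along $\lambda$ takes an $\Einf$-map to its underlying orientation.
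\end{rec}

\begin{cnstr} \label{cnstr:obs}
Represent a complex orientation $u$ by a nullhomotopy of $j\lambda$. Then $j \lambda i$ has two nullhomotopies, one from $u$ and one from $\lambda i \simeq 0$. Their difference is a map
\[ o(u) \colon D \to \gl_1 E. \]
As $\bu$ is the cofiber of $i$, the space of extensions of $u$ to a nullhomotopy of $j$ is the space of nullhomotopies of $o(u)$. Hence $u$ has an $\Einf$-lift if and only if $o(u) = 0$, and the lift is unique up to homotopy if $[\Sigma D, \gl_1 E] = 0$.
\end{cnstr}

\begin{cnstr}
Fix a prime $p$, and set
\[ \theta = \tau - \sum_{k=0}^{p-1} [\chi]^k \in A^0(\BC_p), \qquad y = \theta \cdot ([\gamma]-1) \in P^0(X). \]
By the projection formula,
\begin{equation} \label{eq:y}
y = q_!([\gamma]-1) - \sum_{k=0}^{p-1} \bigl( [\chi^k \otimes \gamma] - [\chi^k] \bigr).
\end{equation}
Thus $\lambda y = (\rho - \sum_k \chi^k)(\gamma - 1) = 0$. Choose any $\wt{y} \colon \Sigma^\infty_+ X \to D$ with $i\wt{y} = y$.
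\end{cnstr}

\begin{lem} \label{lem:ando}
If $\pi_*E$ is torsion-free and $u$ satisfies the Ando criterion, then $o(u) \circ \wt{y}$ is null.
\end{lem}

\begin{lem} \label{lem:split}
Let $n \geq 1$. In the $K(n)$-local category at $p$, the map $\wt{y}$ has a section and the map $i$ has a retraction $r$. For $n=1$, we may choose $r$ so that $r\beta$ is zero on $K(1)$-homology.
\end{lem}

Since $P$ has only even cells, the retraction shows that
\begin{equation} \label{eq:even}
M^{-1}(D) = 0 \quad \text{for every even $K(n)$-local spectrum $M$.}
\end{equation}

\subsection{Localizing the units}

In this subsection $E$ is as in Theorem \ref{thm:main}. Landweber exactness implies that $\pi_*E$ is torsion-free. For a prime $p$, put
\[ G_p = L_{K(1) \oplus K(2)} \gl_1 (E_{(p)}) \simeq \bigl(L_2 \gl_1 (E_{(p)})\bigr)^\wedge_p, \qquad R = L_{K(1)}L_{K(2)}E. \]
The ring $E_{(p)}$ is $L_2$-local, and $L_{K(1)}E$, $L_{K(2)}E$ and $R$ are even. These standard facts are checked in Lemma \ref{lem:landweber}.

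\begin{rec} \label{rec:units}
Let $B$ be an $\Einf$-ring and let $n \geq 1$.
\begin{enumerate}
\item[(a)] (Bousfield--Kuhn \cite{Bousfield, Kuhn}.) The $K(n)$-localization of a spectrum depends only on the base component of its zeroth space, as a pointed space. In particular, $L_{K(n)}\gl_1 B \simeq L_{K(n)}B$.
\item[(b)] (Ando--Hopkins--Rezk \cite[Theorem 4.11]{AHR}; see also \cite[\S 7]{BCSY}.) If $B$ is $L_n$-local, the fiber of $\gl_1 B \to L_n \gl_1 B$ has no homotopy above degree $n$.
\end{enumerate}
\end{rec}

By (a), the chromatic fracture square of $G_p$ gives a fiber sequence
\[ \Sigma^{-1}R \xrightarrow{\ \partial\ } G_p \longrightarrow L_{K(1)}E \oplus L_{K(2)}E, \]
and so, for each $k$, an exact sequence
\begin{equation} \label{eq:exact}
R^{-k-1}(D) \xrightarrow{\ \partial\ } [\Sigma^k D, G_p] \longrightarrow (L_{K(1)}E)^{-k}(D) \oplus (L_{K(2)}E)^{-k}(D).
\end{equation}

\begin{lem} \label{lem:inject}
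For $k \geq 0$, the map $[\Sigma^k D, \gl_1 E] \to \prod_p [\Sigma^k D, G_p]$ is injective.
\end{lem}

\begin{proof}
Since $D$ is torsion, $D \simeq \bigoplus_p D_{(p)}$. So it is enough to show that each map in
\[ \gl_1 E \to \gl_1 (E_{(p)}) \to L_2 \gl_1 (E_{(p)}) \to G_p \]
is injective on $[T,-]$, where $T = \Sigma^k D_{(p)}$. Let $F$ be the fiber of one of these maps. Then $p$ acts invertibly on $\tau_{\geq 3}F$. Indeed, the first map is a $p$-localization on positive homotopy groups, the third is a $p$-completion, and for the second $\tau_{\geq 3}F = 0$ by (b). As $T$ is $3$-connective and $T[1/p] = 0$, we get $[T,F] = [T,\tau_{\geq 3}F] = 0$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm:main}, assuming Lemmas \ref{lem:ando} and \ref{lem:split}]
Let $u$ satisfy the Ando criterion, and fix $p$. The map $o(u)\wt{y}$ is null and $\wt{y}$ has a $K(n)$-local section, so $o(u)$ becomes null in $L_{K(n)}\gl_1(E_{(p)})$ for $n = 1,2$. By \eqref{eq:exact}, its image in $[D,G_p]$ comes from $R^{-1}(D)$, which vanishes by \eqref{eq:even}. Lemma \ref{lem:inject} now gives $o(u) = 0$.
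\end{proof}

\subsection{Proof of Lemma \ref{lem:ando}} \label{sec:ando}

The virtual bundle on $\Omega^\infty P$ classified by $\lambda$ has two Thom classes. One is $t_u(\lambda)$. The other, which we call $U$, is given by the nullhomotopy $u$ of $j\lambda$. For $w \in P^0(Y) = [Y, \Omega^\infty P]$, pull back their ratio to obtain
\[ \delta(w) = U(w)/t_u(\lambda w) \in E^0(Y)^\times. \]
Suppose that $w = i\wt{w}$. The nullhomotopy of $\lambda i$ then trivializes the virtual bundle $\lambda w$. This trivialization carries $t_u(\lambda w)$ to $1$ by naturality, and it carries $U(w)$ to the unit $o(u)\wt{w}$ by the definition of $o(u)$. In particular $o(u)\wt{y} = \delta(y)$, and we must show that $\delta(y) = 1$.

Because $u$ is a nullhomotopy of a map of spectra, $U$ is a symmetric monoidal trivialization of the functor $w \mapsto E \otimes S^{\lambda w}$ on $\Omega^\infty P$. So $U$ takes sums to products. The same holds for $t_u$, whence $\delta(w+w') = \delta(w)\delta(w')$. Moreover $\delta([L]-1) = 1$ for every line bundle $L$, as both Thom classes of $L-1$ are pulled back from $u$. By \eqref{eq:y}, it follows that $\delta(y) = \delta(q_!([\gamma]-1))$.

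The transfer $q_!$ is given by summing over the fibers of $q$ in an infinite loop space \cite[Chapter 4]{Adams}. Thus $U(q_!([\gamma]-1))$ is the $C_p$-equivariant $p$th tensor power of $t_u(\gamma-1)$, a Thom class for $\rho \otimes \gamma - \rho$. Its product with $t_u(\rho)$ is $\Psi_u(t_u(\gamma))$, by the definition of $\Psi_u$. We conclude that
\[ \delta(y) = \Psi_u(t_u(\gamma)) / t_u(\rho \otimes \gamma). \]

The Ando criterion therefore says that $\delta(y) = 1 + a\tau$ for some $a \in E^0(X)$. Now $q^*\tau = p$ and $q^*y = 0$, so $p \cdot q^*a = 0$. Since $E^0(\CP^\infty)$ is torsion-free, $q^*a = 0$. Hence $a\tau = q_!q^*a = 0$. \qed

\subsection{Proof of Lemma \ref{lem:split}} \label{sec:split}

Write $K = K(n)$, with its standard coordinate $x$, for which $[p](x) = v_n x^{p^n}$.

\begin{rec} \label{rec:classical}
We use the following classical results.
\begin{enumerate}
\item[(a)] (Snaith \cite{Snaith}.) The ring map $A \to \KU$ classifying $\gamma$ induces an equivalence $A[\beta^{-1}] \simeq \KU$.
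\item[(b)] The transfer $\tau \colon \Sigma^\infty_+ \BC_p \to \Ss$ has a $K$-local section $\alpha$. This follows by applying the Bousfield--Kuhn functor to the Kahn--Priddy theorem; see Clausen--Mathew \cite[\S 2]{CM}.
\item[(c)] We have $K^*(\BC_p) = K^*[z]/z^{p^n}$, where $z = x(\chi)$. The image of $\tau$ in this ring is the divided $p$-series $[p](z)/z = v_n z^{p^n-1}$ \cite[Proposition 4.2]{Quillen}.
\end{enumerate}
\end{rec}

The ring $K_*A = K_* \otimes_{\MU_*} \MU_*A$ is commutative, even when $p = 2$. It has a basis $\beta_0 = 1, \beta_1, \beta_2, \dots$ dual to the powers of $x$. The ideal $K_*P$ is spanned by the $\beta_m$ with $m \geq 1$, and $\beta_1$ is the Hurewicz image of $\beta$. Bounded above spectra are $K$-acyclic, so $K_*\bu = K_*\KU$. Thus (a) identifies $\lambda_*$ with
\[ K_*P \subset K_*A \longrightarrow K_*A[\beta_1^{-1}]. \]

Put $b(x) = \sum_m \beta_m x^m$. The Hurewicz map $A^0(Y) \to (K \otimes A)^0(Y)$ is a ring map which sends $[L]$ to $b(x(L))$. From $[\gamma]^p = [\gamma^{\otimes p}]$ we get the Ravenel--Wilson relation \cite{RW}
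\begin{equation} \label{eq:RW}
\sum_m \beta_m^p \, x^{pm} = \sum_m v_n^m \beta_m \, x^{p^n m}.
\end{equation}
Since $1 + t + \dots + t^{p-1} = (t-1)^{p-1}$ in characteristic $p$, (c) shows that the Hurewicz image of $\theta$ is
\[ v_n z^{p^n-1} - (b(z)-1)^{p-1} \in K_*A[z]/z^{p^n}. \]
Let $e \in K_0A$ be the Hurewicz image of $\theta\alpha \in \pi_0 L_K A$. It is obtained from this expression by the $K_*A$-linear Kronecker pairing with $\alpha$. As $\tau\alpha = 1$, we have $\langle v_n z^{p^n-1}, \alpha \rangle = 1$, and so
\begin{equation} \label{eq:e}
e = 1 - \bigl\langle (b(z)-1)^{p-1}, \alpha \bigr\rangle \in 1 + K_0P.
\end{equation}

We claim that \emph{$i_* \colon K_*D \to K_*P$ is injective, and multiplication by $e$ is an automorphism of its image.}

Suppose first that $n \geq 2$. For $m \geq 1$, \eqref{eq:RW} shows that $\beta_m^p$ is either zero or a multiple of some $\beta_k$ with $1 \leq k < m$. By induction, every such $\beta_m$ is nilpotent. Hence $K_*A[\beta_1^{-1}] = 0$, so $i_*$ is an isomorphism, and $e$ is a unit by \eqref{eq:e}.

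Suppose next that $n = 1$. Then $z^p = 0$, so $(b(z)-1)^{p-1} = \beta_1^{p-1}z^{p-1}$ and
\[ e = 1 - v_1^{-1}\beta_1^{p-1}. \]
By \eqref{eq:RW} we have $\beta_1^p = v_1\beta_1$. It follows that $e\beta_1 = 0$, that $e$ is idempotent, and that $K_*A[\beta_1^{-1}] = K_*A/(e)$. The ideal $K_*P$ contains $1-e$, so it surjects onto this quotient. Hence $i_*$ is injective, and its image lies in $(e)$, where $e$ acts as the identity. This proves the claim.

Now work $K$-locally, and let $s$ be the composite
\[ P \longrightarrow A \xrightarrow{\ \alpha \otimes 1\ } \Sigma^\infty_+ \BC_p \otimes A = \Sigma^\infty_+ X. \]
The class $[\gamma]-1$ is the projection $A \to P$. So, by the definition of $y$, the map $i\wt{y}s = ys \colon P \to P$ induces multiplication by $e$ on $K_*P$. By the claim, $\varphi = \wt{y}si \colon D \to D$ is an equivalence. Therefore $si\varphi^{-1}$ is a section of $\wt{y}$, and $r = \varphi^{-1}\wt{y}s$ is a retraction of $i$. Finally, if $n = 1$, then $i_*(\wt{y}s)_*\beta_1 = e\beta_1 = 0$, and so $r_*\beta_1 = 0$. \qed

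\section{Uniqueness of $\Einf$-orientations}

By Construction \ref{cnstr:obs}, the following result completes the proof of Theorem \ref{thm:main}.

\begin{thm} \label{thm:unique}
If $E$ is an even Landweber exact $\Einf$-ring of height $\leq 2$, then $[\Sigma D, \gl_1 E] = 0$.
\end{thm}

We will extend maps out of $\Sigma D$ over $\Sigma P$, whose cells lie in dimensions $3, 5, 7, \dots$. We have no control over $\pi_3 G_p$, so we first arrange to avoid the bottom cell.

\begin{lem} \label{lem:cell}
Let $R$ be a $K(1)$-local $\Einf$-ring with a complex orientation $u \in R^2(P)$. Then the composite $D \to P \to P/S^2$ induces a surjection $R^*(P/S^2) \to R^*(D)$.
\end{lem}

\begin{proof}
Take $r$ as in Lemma \ref{lem:split} for $n=1$, and put $w = u - r^*i^*u \in R^2(P)$. Then $i^*w = 0$ and $\beta^*w = 1-a$, where $a \in \pi_0R$ factors through $r\beta$. Thus $a$ is zero on $K(1)$-homology, so multiplication by $1-a$ is the identity on $K(1)_*R$. As $R$ is $K(1)$-local, $1-a$ is a unit.

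Given $c \in R^*(D)$, the class
\[ h = r^*c - (\beta^*r^*c)(1-a)^{-1} w \in R^*(P) \]
satisfies $i^*h = c$ and $\beta^*h = 0$. By the second equation, $h$ comes from $P/S^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Lemma \ref{lem:inject}, it suffices to show that $[\Sigma D, G_p] = 0$ for each $p$. Take $k=1$ in \eqref{eq:exact}. The right-hand term vanishes by \eqref{eq:even}, so every map $\Sigma D \to G_p$ has the form $\partial c$ with $c \in R^{-2}(D)$. By Lemma \ref{lem:cell}, it factors through $\Sigma(P/S^2)$, whose cells lie in odd dimensions $\geq 5$.

It remains to see that $\pi_m G_p = 0$ for odd $m \geq 5$. By Recollection \ref{rec:units}(b), the homotopy groups of $L_2\gl_1(E_{(p)})$ agree with those of $E_{(p)}$ in degrees $\geq 4$. So its $\pi_m$ is zero and its $\pi_{m-1}$ is torsion-free. Hence $\pi_m$ of its $p$-completion $G_p$ is zero.
\end{proof}

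\begin{rmk}
The argument in \cite[\S 3]{Senger} shows that restriction along $\lambda$ is injective with coefficients in $G_p$, and with coefficients in the completed fiber of $\gl_1E \to G_p$. To pass to coefficients in $\gl_1E$, one must also control a connecting homomorphism. Lemma \ref{lem:cell} takes care of that point here.
\end{rmk}

\appendix
\section{Localizations of Landweber exact ring spectra}

The evenness statement below is also a consequence of \cite[Lemma A.1]{Senger}. We include the case we need, with essentially the same proof.

\begin{lem} \label{lem:landweber}
Let $E$ be as in Theorem \ref{thm:main}, and let $p$ be a prime. Then $E_{(p)}$ is $L_2$-local, and the spectra $L_{K(1)}E$, $L_{K(2)}E$ and $L_{K(1)}L_{K(2)}E$ are even.
\end{lem}

\begin{proof}
A nonzero $p$-local Landweber exact ring spectrum of height $\leq 2$ is Bousfield equivalent to $E(h)$ for some $h \leq 2$ \cite[Corollary 1.12]{Hovey}. A ring spectrum is local with respect to itself, so $E_{(p)}$ is $L_2$-local.

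For a $p$-local complex oriented $\Einf$-ring $B$, we have
\[ L_{K(1)}B \simeq (v_1^{-1}B)^\wedge_p, \qquad L_{K(2)}B \simeq \varprojlim \, v_2^{-1}B \otimes \Ss/(p^a, v_1^b), \]
where the limit is over a tower of generalized Moore spectra with $a,b \to \infty$; see \cite[\S 2]{Hovey} and \cite[Proposition 7.10]{HS}. By the first formula, $L_{K(1)}B$ is even whenever $\pi_*B$ is even and $p$-torsion-free. This applies to $E_{(p)}$, and it remains to show that it applies to $L_{K(2)}E$.

Let $N = v_2^{-1}\pi_*E_{(p)}$. By Landweber exactness, the tower in the second formula has homotopy groups $N/(p^a,v_1^b)$, with surjective transition maps. So
\[ \pi_*L_{K(2)}E \cong \varprojlim_{a,b} N/(p^a,v_1^b), \]
which is even. To see that it is $p$-torsion-free, it suffices to check that multiplication by $p$ is an injection $N/(p^a,v_1^b) \to N/(p^{a+1},v_1^b)$. Suppose that $pf = p^{a+1}g + v_1^b h$ in $N$. Since $v_1$ is regular on $N/p$, we can write $h = ph'$. Since $p$ is regular on $N$, we get $f = p^a g + v_1^b h'$.
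\end{proof}

\begin{thebibliography}{ABGHR14}

\bibitem[Ada78]{Adams}
J.~F. Adams, \emph{Infinite loop spaces}, Ann. of Math. Studies 90, Princeton University Press, 1978.

\bibitem[And95]{Ando}
M.~Ando, \emph{Isogenies of formal group laws and power operations in the cohomology theories $E_n$}, Duke Math. J. 79 (1995).

\bibitem[ABGHR14]{ABGHR}
M.~Ando, A.~J. Blumberg, D.~Gepner, M.~J. Hopkins and C.~Rezk, \emph{Units of ring spectra, orientations, and Thom spectra via rigid infinite loop space theory}, J. Topol. 7 (2014).

\bibitem[AHR10]{AHR}
M.~Ando, M.~J. Hopkins and C.~Rezk, \emph{Multiplicative orientations of $KO$-theory and of the spectrum of topological modular forms}, 2010, \url{https://rezk.web.illinois.edu/koandtmf.pdf}.

\bibitem[AL07]{AL}
G.~Arone and K.~Lesh, \emph{Filtered spectra arising from permutative categories}, J. Reine Angew. Math. 604 (2007).

\bibitem[Bal23]{Bald}
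W.~Balderrama, \emph{Algebraic theories of power operations}, J. Topol. 16 (2023).

\bibitem[BCSY24]{BCSY}
T.~Barthel, S.~Carmeli, T.~M. Schlank and L.~Yanovski, \emph{The chromatic Fourier transform}, Forum Math. Pi 12 (2024).

\bibitem[Bou87]{Bousfield}
A.~K. Bousfield, \emph{Uniqueness of infinite deloopings for $K$-theoretic spaces}, Pacific J. Math. 129 (1987).

\bibitem[CM17]{CM}
D.~Clausen and A.~Mathew, \emph{A short proof of telescopic Tate vanishing}, Proc. Amer. Math. Soc. 145 (2017).

\bibitem[HL18]{HL}
M.~J. Hopkins and T.~Lawson, \emph{Strictly commutative complex orientation theory}, Math. Z. 290 (2018).

\bibitem[Hov95]{Hovey}
M.~Hovey, \emph{Bousfield localization functors and Hopkins' chromatic splitting conjecture}, in The \v{C}ech centennial, Contemp. Math. 181, 1995.

\bibitem[HS99]{HS}
M.~Hovey and N.~P. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. 139 (1999), no.~666.

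\bibitem[Kuh89]{Kuhn}
N.~J. Kuhn, \emph{Morava $K$-theories and infinite loop spaces}, in Algebraic topology (Arcata, 1986), Lecture Notes in Math. 1370, 1989.

\bibitem[M\"ol10]{Mollers}
J.-D. M\"ollers, \emph{$K(1)$-local complex $E_\infty$-orientations}, Ph.D. thesis, Ruhr-Universit\"at Bochum, 2010.

\bibitem[Qui71]{Quillen}
D.~Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. 7 (1971).

\bibitem[RW77]{RW}
D.~C. Ravenel and W.~S. Wilson, \emph{The Hopf ring for complex cobordism}, J. Pure Appl. Algebra 9 (1977).

\bibitem[Rez06]{Rezk}
C.~Rezk, \emph{The units of a ring spectrum and a logarithmic cohomology operation}, J. Amer. Math. Soc. 19 (2006).

\bibitem[SY04]{SY}
B.~Schuster and N.~Yagita, \emph{Morava $K$-theory of extraspecial $2$-groups}, Proc. Amer. Math. Soc. 132 (2004).

\bibitem[Seg73]{Segal}
G.~Segal, \emph{The stable homotopy of complex projective space}, Quart. J. Math. Oxford 24 (1973).

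\bibitem[Sen22]{Senger}
A.~Senger, \emph{Obstruction theory and the level $n$ elliptic genus}, arXiv:2203.13743. References are to the version of March 2022.

\bibitem[Sna81]{Snaith}
V.~Snaith, \emph{Localized stable homotopy of some classifying spaces}, Math. Proc. Cambridge Philos. Soc. 89 (1981).

\bibitem[Wal09]{Walker}
B.~J. Walker, \emph{Orientations and $p$-adic analysis}, arXiv:0905.0022.

\bibitem[Yag05]{Yagita}
N.~Yagita, \emph{Morava $K$-theory of $p$-groups related to the extraspecial group $p^{1+4}_+$}: the computation quoted in \cite[\S 2.2]{Senger}, to which we refer for the original source.

\end{thebibliography}

\end{document}
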